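\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tdiv}{\widetilde{\tau}^{\mathrm{div}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
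\numberwithin{equation}{section}

\title[Adjoint ideals and divisorial test ideals]{A direct proof of the correspondence between adjoint ideals and divisorial test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi proved that the adjoint ideal of a log pair becomes the divisorial test ideal after reduction to characteristic $p \gg 0$. We give a short proof of this theorem, in its full generality, by lifting differential forms through the Cartier operator. The proof uses no test elements, no adjunction and no vanishing theorem other than Serre's. As a corollary, we recover the correspondence between plt pairs and divisorially F-regular pairs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal variety in characteristic zero and $\Delta$ a boundary on $X$ (i.e., an $\R$-divisor with coefficients in $[0,1]$) such that $K_X+\Delta$ is $\R$-Cartier. The adjoint ideal $\adj(X,\Delta)$ is defined on a log resolution in the same way as the multiplier ideal, except that one more pole is allowed along the strict transform of $\lfloor \Delta \rfloor$. It cuts out the locus where the pair fails to be plt, and it is a basic tool in questions of adjunction (\cite{La}, \cite{Ka}).

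Tight closure \cite{HH} supplies counterparts of such ideals in positive characteristic. Hara \cite{Ha1} and Mehta--Srinivas \cite{MeS} showed that rational singularities have F-rational reductions. Using this work, Hara \cite{Ha2} and Smith \cite{Sm} identified the reduction of the multiplier ideal with the test ideal, and Hara--Yoshida \cite{HY} and Takagi \cite{Ta1} extended the identification to pairs. Takagi then introduced the divisorial test ideal $\tdiv$ and proved the following result \cite[Theorem 5.3]{Ta2}.

\begin{mainthm}[\textup{Theorem \ref{main}}]
Let $X$ be a normal variety over a field of characteristic zero and $\Delta$ a boundary on $X$ such that $K_X+\Delta$ is $\R$-Cartier. Let $\fa \subseteq \sO_X$ be a nonzero ideal whose zero locus contains no component of $\lfloor \Delta \rfloor$, and let $t>0$ be a real number. If $(X_\kappa,\Delta_\kappa,\fa_\kappa)$ is a reduction to characteristic $p \gg 0$, then at every point $x \in X_\kappa$, closed or not,
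$$\adj((X_\kappa,\Delta_\kappa);\fa_\kappa^t)_x=\tdiv((\sO_{X_\kappa,x},\Delta_\kappa);\fa_\kappa^t).$$
\end{mainthm}

The proof in \cite{Ta2} applies Hara's injectivity theorem \cite[Proposition 3.6, Corollary 3.8]{Ha1} twice, once on a log resolution and once on the strict transform of $\lfloor \Delta \rfloor$, and joins the two by Kawamata--Viehweg vanishing. It also needs local duality, a theory of divisorial test elements and the tight closure Brian\c{c}on--Skoda theorem. Hara's theorem in turn rests on a twisted Cartier isomorphism in every degree, an induction over the sheaves of closed and exact forms, and a logarithmic Akizuki--Nakano vanishing theorem derived from the work of Deligne--Illusie \cite{DI}. Later papers such as \cite{Ta3} and \cite{TY} build on Takagi's theorem, and we know of no earlier proof that avoids Hara's.

In this paper, we prove the theorem without any of these results. We keep only the explicit cocycle of Deligne and Illusie, and we include its construction. There are three steps.
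\begin{enumerate}
\item A logarithmic top form with poles bounded by $L$ has local preimages under the Cartier operator, and these extend to a \v{C}ech--de Rham cocycle with poles bounded by $pL$. We enlarge the bound to a divisor for which Serre vanishing holds. The cocycle then becomes cohomologous to a global form, and this form is a global preimage. The components of $\lfloor \Delta \rfloor$ are just logarithmic poles with twist zero, so they need no separate treatment.
\item By iteration, each element of the adjoint ideal has an $e$-th preimage that vanishes more than necessary along a fixed divisor $G$ on the resolution. The surplus is proportional to $p^e$.
\item The pair is smooth away from $G$. Therefore the multiplier in the definition of tight closure, the rounding of real coefficients and the gap between powers of $\fa$ and their integral closures each cost only a bounded multiple of $G$. The surplus covers all three at once.
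\end{enumerate}
Besides resolution of singularities and the usual facts on reduction modulo $p$, we quote only the Cartier operator on top forms and the finiteness and Serre vanishing theorems for coherent cohomology.

Several ideas come from earlier work. Combining the Deligne--Illusie construction with Serre vanishing goes back to Raynaud's proof of Kodaira vanishing \cite[2.8, 2.9]{DI}. Its use for singularities, with an ample perturbation on a resolution, is due to \cite{Ha1} and \cite{MeS}. The description of test ideals by $p^{-e}$-linear maps follows \cite{HT} and \cite{Sc}, and our proof of the easy inclusion is the standard one (cf.\ \cite{HW}, \cite[\S 3]{MuS}). Our contribution is the direct passage from the cocycle to a global preimage (Proposition \ref{lift}) and the single estimate that finishes the proof (Proposition \ref{hard}).

Hara and Watanabe \cite{HW} conjectured, and Takagi \cite{Ta2} proved, that a pair is plt exactly when its reductions are divisorially F-regular. The same argument gives this as Corollary \ref{plt}.

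\section{Adjoint ideals and divisorial test ideals}\label{sec:1}

In this section, we recall the two ideals and give a criterion for an ideal to equal the divisorial test ideal. Throughout, $\Delta$ is a boundary, $D=\lfloor \Delta \rfloor$, $\fa$ is a nonzero ideal whose zero locus contains no component of $D$, and $t>0$ is real. In characteristic $p$ we always write $q=p^e$.

\begin{defn}\label{adjoint}
Let $X$ be a normal variety such that $K_X+\Delta$ is $\R$-Cartier. Let $f:Y \to X$ be a log resolution of $((X,\Delta);\fa)$ on which $\tD=f^{-1}_*D$ is smooth, and write $\fa\sO_Y=\sO_Y(-Z)$. Put
$$\Gamma=f^*(K_X+\Delta)+tZ.$$
The \textit{adjoint ideal} is $\adj((X,\Delta);\fa^t)=f_*\sO_Y(K_Y+\tD-\lfloor \Gamma \rfloor) \subseteq \sO_X$. The pair $(X,\Delta)$ is \textit{plt} if this ideal is trivial for $\fa=\sO_X$.
\end{defn}

In characteristic zero such an $f$ exists, and the usual discrepancy computation shows that the ideal does not depend on it (cf.\ \cite[Corollary 2.31]{KM}, \cite[Theorem 9.2.18]{La}).

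Suppose that these data are given over a field $k$ of characteristic zero. Choose a model over a finitely generated subring $A \subseteq k$ of all of them, including $f$ and an expression of $K_X+\Delta$ as a real combination of Cartier divisors. A homomorphism from $A$ to a perfect field $\kappa$ of characteristic $p>0$, such as the residue field of a closed point, gives by base change a \textit{reduction} $X_\kappa,\Delta_\kappa,\fa_\kappa,f_\kappa$. A statement holds for \textit{reductions to characteristic $p \gg 0$} if it holds for all $A \to \kappa$ once a suitable nonzero element of $A$ is inverted. The local rings considered in \cite[Theorem 5.3]{Ta2} are the local rings of such reductions.

Normality, smoothness, simple normal crossings and any finite set of identities between divisors persist in characteristic $p \gg 0$, and the direct image of a given coherent sheaf under a proper map commutes with reduction (see \cite[\S\S 2.2, 3.2]{MuS}). Thus the adjoint ideal defined by $f_\kappa$ is the reduction of $\adj((X,\Delta);\fa^t)$. In particular, we are free to choose the resolution in characteristic zero.

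For a normal domain $R$ and an $\R$-divisor $N$ on $\Spec R$, let $R(N)$ consist of $0$ and the rational functions $g$ with $\Div(g)+N \geq 0$. Let $R^{\circ,\Delta}$ be the set of nonzero elements of $R$ that vanish on no component of $D$.

\begin{defn}[\textup{\cite[Definition 3.1]{Ta2}}]
Let $(R,\fm)$ be an F-finite normal local ring of characteristic $p$, and let $E_R$ be the injective hull of $R/\fm$. The \textit{divisorial tight closure} $0^* \subseteq E_R$ consists of those $z$ for which some $c \in R^{\circ,\Delta}$ satisfies
$$c\,\fa^{\lceil tq \rceil} \otimes z=0 \quad \text{in } F^e_*R((q-1)\Delta) \otimes_R E_R$$
for all large $e$. The \textit{divisorial test ideal} is $\tdiv((R,\Delta);\fa^t)=\Ann_R 0^*$.
\end{defn}

For any F-finite normal domain $R$ and $c \in R$, define the ideal
$$I_e(c)=\sum_{\varphi}\varphi(c\,\fa^{\lceil tq \rceil}), \qquad \varphi \in \Hom_R(F^e_*R((q-1)\Delta),R).$$
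Its formation commutes with localization.

\begin{lem}[\textup{cf.\ \cite[Lemma 2.1]{HT}}]\label{criterion}
Let $R$ be an F-finite normal local ring and $J \subseteq R$ an ideal such that
\begin{enumerate}
\item[(a)] for some $c \in R^{\circ,\Delta}$, one has $I_e(c) \subseteq J$ for all $e$;
\item[(b)] for every $c \in R^{\circ,\Delta}$, one has $J \subseteq I_e(c)$ for all large $e$.
\end{enumerate}
Then $J=\tdiv((R,\Delta);\fa^t)$.
\end{lem}

\begin{proof}
For a finite $R$-module $M$, the natural map
$$M \otimes_R E_R \to \Hom_R(\Hom_R(M,R),E_R)$$
is bijective, since both sides are right exact in $M$ and agree for $M=R$. Hence $c\,\fa^{\lceil tq \rceil} \otimes z=0$ if and only if $I_e(c)z=0$. Now (a) gives $(0:_{E_R}J) \subseteq 0^*$, and (b) gives the opposite inclusion. Finally, $(0:_{E_R}J)$ is the injective hull of the residue field over $R/J$ (or zero if $J=R$), so its annihilator is $J$.
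\end{proof}

\section{The Cartier operator}\label{sec:2}

In this section, we carry out two standard computations in coordinates. Let $K$ be the function field of an $n$-dimensional variety over a perfect field $\kappa$ of characteristic $p$.

Suppose that $dx_1,\dots,dx_n$ is a basis of $\Omega^1_K$, and put $\dlog x=\frac{dx_1}{x_1} \wedge \dots \wedge \frac{dx_n}{x_n}$. The monomials $x^a$ with $0 \leq a_i<q$ form a basis of $K$ over $K^q$. If the $x_i$ are \'etale coordinates at a smooth point with local ring $\sO$, they also form a basis of $\sO$ over $\sO^q$. The \textit{Cartier operator} is an additive map $C:\Omega^n_K \to \Omega^n_K$ that kills exact forms and satisfies, for every such $x$, every $g \in K$ and every $a \in \Z^n$,
\begin{equation}\label{cartier}
C^e(g^qx^a \dlog x)=
\begin{cases}
g\,x^{a/q} \dlog x & \text{if } a \in q\Z^n,\\
0 & \text{otherwise}
\end{cases}
\end{equation}
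(see \cite[\S 1.3]{BK}).

Fix a nonzero $\theta \in \Omega^n_K$. On every normal variety $V$ with function field $K$ we take $K_V=\Div_V(\theta)$. Define $T:K \to K$ by
$$T(w)\,\theta=C(w\theta).$$
Then $T^e(g^qw)=g\,T^e(w)$ for all $g,w \in K$.

\begin{lem}\label{order}
Let $V$ be a normal variety with function field $K$, and let $N$ be an integral divisor on $V$.
\begin{enumerate}
\item If $D$ is a reduced divisor, then $T^e$ maps $H^0(V,\sO_V(K_V+D+qN))$ into $H^0(V,\sO_V(K_V+D+N))$.
\item If $V=\Spec R$, then the $R$-linear maps $F^e_*R(N) \to R$ are exactly the maps $w \mapsto T^e(uw)$ with $u \in R((1-q)K_V-N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a prime divisor with local ring $\sO$, and put $s=\ord_P\theta$. Take \'etale coordinates at its generic point such that $x_1$ is a uniformizer and the others are units. Then $\sO\theta=\sO x_1^{s+1}\dlog x$. By \eqref{cartier}, $C^e(x_1^m\sO \dlog x)=x_1^{\lceil m/q \rceil}\sO \dlog x$ for all $m \in \Z$, and therefore
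$$T^e(x_1^m\sO)=x_1^{\lfloor (m+s)/q \rfloor-s}\sO.$$
This gives (1), because $\lfloor -\delta/q \rfloor=-\delta$ for $\delta \in \{0,1\}$.

For (2), note that $\Hom_K(F^e_*K,K)$ is one-dimensional over $F^e_*K$, so each of its elements has the form $w \mapsto T^e(uw)$. Such a map sends $R(N)$ into $R$ if and only if it does so after localizing at every $P$. By the displayed formula, this means that $\ord_Pu-\ord_PN \geq (q-1)s$ for every $P$.
\end{proof}

The next lemma is the well-known fact that a smooth pair is divisorially F-regular (cf.\ \cite{HW}).

\begin{lem}\label{smooth}
Let $U=\Spec S$ be a smooth variety with function field $K$, and let $D$ be a smooth, possibly empty, divisor with $K_U+D=0$. If $c \in S^{\circ,D}$, then $T^e(cy)=1$ for some $e$ and some $y \in S$.
\end{lem}

\begin{proof}
By Lemma \ref{order} (1), $T^e(cS)$ is an ideal of $S$, and its formation commutes with localization. Let $(\sO,\fm)$ be the local ring of a closed point. Choose regular parameters $x_1,\dots,x_n$ such that $D$ has local equation $x_1 \cdots x_r$, where $r \in \{0,1\}$. Put $\pi=x_{r+1} \cdots x_n$, so that $\sO\theta=\sO\pi \dlog x$.

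By Krull's intersection theorem, $c \notin (x_1,\dots,x_r)+\fm^q$ for large $q$. Write $c=\sum c_a^qx^a$ with $c_a \in \sO$ and $0 \leq a_i<q$. Then $c_a$ is a unit for some $a$ with $a_i=0$ for $i \leq r$. For this $a$, the form $\eta=\pi^qx^{-a}\dlog x$ lies in $\sO\theta$, and $C^e(c\eta)=c_a\pi \dlog x$ generates $\sO\theta$. Hence $T^e(c\sO)=\sO$.

When $c=1$ this works with $e=1$ at every closed point, so $T(S)=S$. It follows that $T^{e+1}(cS) \supseteq T^{e+1}(c^pS)=T^e(cS)$. Thus the ideals $T^e(cS)$ form an ascending chain whose union lies in no maximal ideal.
\end{proof}

\section{Global preimages under the Cartier operator}\label{sec:3}

In this section, we prove the one global statement that we need. Let $Y$ be a smooth $n$-dimensional variety over $\kappa$ with function field $K$, and let $E$ be a reduced simple normal crossing divisor on $Y$. We assume throughout the section that $p>n$ and that $(Y,E)$ \textit{lifts to $W_2(\kappa)$}. This means that $Y$ lifts to a smooth $W_2(\kappa)$-scheme $Y'$ and that the components of $E$ lift to divisors on $Y'$ which, locally, are coordinate hyperplanes for a system of \'etale coordinates. Fix a finite affine open cover $\sU=(U_i)$ with such coordinates on the lift of each $U_i$.

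Let $\sC^\bullet$ be the total complex of the \v{C}ech--de Rham double complex $\check{C}^j(\sU,\Omega^l_K)$ of rational forms, with differential $\partial=\delta+(-1)^jd$. It carries the usual associative cup product, which satisfies the Leibniz rule: for $\beta \in \check{C}^j(\sU,\Omega^l_K)$ and $\gamma \in \check{C}^{j'}(\sU,\Omega^{l'}_K)$,
$$(\beta \cup \gamma)_{i_0 \dots i_{j+j'}}=(-1)^{lj'}\beta_{i_0 \dots i_j} \wedge \gamma_{i_j \dots i_{j+j'}}.$$
If $N$ is an integral divisor supported on $E$, then $dg/g$ is a logarithmic form for each local generator $g$ of $\sO_Y(N)$. So the cochains with values in the sheaves $\Omega^l_Y(\log E)(N)$ form a subcomplex $\sC^\bullet(N)$ of $\sC^\bullet$.

\begin{lem}[\textup{Deligne--Illusie \cite[2.1, 4.2]{DI}, cf.\ \cite[\S 10]{EV}}]\label{cocycle}
Let $L$ be an integral divisor supported on $E$, and let $\alpha \in H^0(Y,\Omega^n_Y(\log E)(L))$. Then there is a cocycle $\psi \in \sC^n(pL)$ whose component $(\psi_i) \in \check{C}^0(\sU,\Omega^n_K)$ satisfies $C(\psi_i)=\alpha$ for all $i$.
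\end{lem}

\begin{proof}
By \'etaleness, the absolute Frobenius of $U_i$ has a unique lift $\Phi_i$ that extends the Frobenius of $W_2(\kappa)$ and raises each chosen coordinate to its $p$-th power. Identify $\sO_Y$ with $p\sO_{Y'}$. For a local function $g$ with lift $g'$, write $\Phi_i(g')=(g')^p+p\rho_i$ and set
\begin{align*}
\zeta_i(dg)&=p^{-1}d\Phi_i(g')=g^{p-1}dg+d\rho_i,\\
h_{ij}(dg)&=p^{-1}(\Phi_j(g')-\Phi_i(g'))=\rho_j-\rho_i.
\end{align*}
These expressions do not depend on $g'$, since $\Phi_i(pz)=pz^p$. Both are derivations along Frobenius in $g$, since the $\Phi_i$ are ring homomorphisms. So they define maps $\zeta_i:\Omega^1_K \to \Omega^1_K$ and $h_{ij}:\Omega^1_K \to K$ that are $p$-linear, that is, additive and taking multiplication by $g$ to multiplication by $g^p$. The formulas give
$$d\zeta_i=0, \qquad \zeta_j-\zeta_i=dh_{ij}, \qquad h_{ij}+h_{jk}=h_{ik}.$$
Thus $\phi(\beta)=(\zeta_i\beta)_i+(h_{ij}\beta)_{i<j}$ is a cocycle in $\sC^1$ for every $\beta \in \Omega^1_K$.

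If $g'$ is a local equation of a lifted component of $E$, then it is a unit times a coordinate. Hence $\rho_i=g^p\mu_i$ with $\mu_i$ regular, and
$$\zeta_i(dg/g)=dg/g+d\mu_i, \qquad h_{ij}(dg/g)=\mu_j-\mu_i.$$
So $\zeta_i$ preserves $\Omega^1_Y(\log E)$ on $U_i$, and $h_{ij}$ maps this sheaf into $\sO_Y$ on $U_i \cap U_j$.

Since $p>n$, we may define a $p$-linear map $\Psi:\Omega^n_K \to \sC^n$ by
$$\Psi(\beta_1 \wedge \dots \wedge \beta_n)=\frac{1}{n!}\sum_{\sigma \in S_n}\operatorname{sgn}(\sigma)\,\phi(\beta_{\sigma(1)}) \cup \dots \cup \phi(\beta_{\sigma(n)}).$$
Put $\psi=\Psi(\alpha)$, which is a cocycle by the Leibniz rule. Near any point we can write $\alpha=g\beta_1 \wedge \dots \wedge \beta_n$ with $g \in \sO_Y(L)$ and all $\beta_l$ logarithmic, so $\psi \in \sC^n(pL)$ by the previous paragraph. Finally, write $\alpha=g \dlog x$ in the coordinates of $U_i$. As $\zeta_i$ fixes each $dx_l/x_l$, we get $\psi_i=g^p \dlog x$, and $C(\psi_i)=\alpha$ by \eqref{cartier}.
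\end{proof}

\begin{prop}\label{lift}
Let $L$ and $N$ be integral divisors supported on $E$ with $pL \leq N$. If $H^j(Y,\Omega^{n-j}_Y(\log E)(N))=0$ for $1 \leq j \leq n$, then
$$H^0(Y,\Omega^n_Y(\log E)(L)) \subseteq C\bigl(H^0(Y,\Omega^n_Y(\log E)(N))\bigr).$$
\end{prop}

\begin{proof}
Let $\alpha$ belong to the left-hand side, and view the cocycle $\psi$ of Lemma \ref{cocycle} in the larger complex $\sC^\bullet(N)$. Let $j$ be the largest \v{C}ech degree in which $\psi$ has a nonzero component. That component is killed by $\delta$. If $j \geq 1$, then by hypothesis it equals $\delta\beta$ for some $\beta \in \check{C}^{j-1}(\sU,\Omega^{n-j}_Y(\log E)(N))$, and subtracting $\partial\beta$ lowers $j$. After at most $n$ steps we reach a cocycle of \v{C}ech degree zero, that is, a form $\eta \in H^0(Y,\Omega^n_Y(\log E)(N))$. These steps change $\psi_i$ only by an exact form, so $C(\eta)=C(\psi_i)=\alpha$.
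\end{proof}

\begin{rem}
Take $L=\lceil H \rceil-E$ and $N=\lceil pH \rceil-E$ for a $\Q$-divisor $H$ supported on $E$. The conclusion is then the surjectivity that is dual to Hara's injectivity theorem \cite[Proposition 3.6]{Ha1}. The proof above needs no information on the cohomology sheaves of $\Omega^\bullet_Y(\log E)(N)$ and no vanishing for the twist by $L$.
\end{rem}

\section{A comparison of the two ideals via the Cartier operator}\label{sec:4}

In this section, we verify the two conditions of Lemma \ref{criterion} for the adjoint ideal. We begin in characteristic zero, by choosing the resolution. The symbols $\tD$, $Z$ and $\Gamma$ are as in Definition \ref{adjoint}.

\begin{lem}\label{data}
Let $X=\Spec R$ be a normal $n$-dimensional variety over a field of characteristic zero, and suppose that $K_X+\Delta$ is a real combination of principal divisors. Then there exist the following data.
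\begin{enumerate}
\item[(i)] A rational $n$-form $\theta \neq 0$, finitely many $g_i \in R$ and $r_i \in \R$, and an element $b \in \fa \cap R^{\circ,\Delta}$ divisible by $\prod g_i$, such that $K_X=\Div_X(\theta)$ satisfies
$$K_X+\Delta=\sum r_i \Div_X(g_i).$$
\item[(ii)] A projective log resolution $f:Y \to X$ as in Definition \ref{adjoint}, which is an isomorphism over $U=\Spec R_b$, such that $E=G+\tD$ has simple normal crossings, where $G=\Div_Y(b)_{\mathrm{red}}$.
\item[(iii)] A number $\epsilon>0$ and a $\Q$-divisor $\Theta$ supported on $G$ such that $-\Theta$ is $f$-ample, $\lfloor \Theta \rfloor=\lfloor \Gamma \rfloor$ and $\Theta \geq \Gamma+\epsilon G$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\theta$ with a simple pole along each component of $D$, so that these components do not occur in $K_X+\Delta$. Write $K_X+\Delta$ as a combination of principal divisors whose coefficients are linearly independent over $\Q$. The functions involved then have order zero along every component of $D$, so each is a quotient of two elements of $R^{\circ,\Delta}$. This gives the $g_i \in R^{\circ,\Delta}$ and the $r_i$. By prime avoidance, we can choose $b$ as in (i) that vanishes on the singular loci of $X$ and $D$.

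Since $U$ and $D \cap U$ are smooth, Hironaka's theorem (\cite{Hi}, \cite[Chapter 3]{Ko}) gives a resolution as in (ii) that is a composite of blow-ups with centers over $X \setminus U$. A suitable combination $H$ of the pulled-back exceptional divisors is supported on $G$ and has $-H$ $f$-ample. After adding a multiple of $\Div_Y(b)$, we may assume that $H \geq G$. Put
$$\Theta=\sum r_i' \Div_Y(g_i)+t'Z+\epsilon H$$
with rational numbers $r_i' \geq r_i$, $t' \geq t$ and $\epsilon>0$. Then $\Theta \geq \Gamma+\epsilon G$, and $-\Theta$ is $f$-ample because $\sO_Y(-Z)$ is globally generated. If $r_i'-r_i$, $t'-t$ and $\epsilon$ are small enough, then $\lfloor \Theta \rfloor=\lfloor \Gamma \rfloor$.
\end{proof}

For the next two propositions, let $X=\Spec R$ be a normal $n$-dimensional variety over a perfect field $\kappa$ of characteristic $p$, equipped with data (i)--(iii). We use $\theta$ to define $T$ and $K_Y$, and we put
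$$J=\adj((X,\Delta);\fa^t)=H^0(Y,\sO_Y(K_Y+\tD-\lfloor \Gamma \rfloor)).$$
On $U$ we have $K_X+\Delta=0$, and rounding down gives $K_X+D=0$ there. Hence $K_Y+\tD$ is supported on $G$, as are $Z$ and the divisors $\Div_Y(g_i)$. We write $O(G)$ for any $\R$-divisor supported on $G$ whose coefficients are bounded independently of $e$.

Put $u_q=\prod g_i^{\lceil (q-1)r_i \rceil} \in K$. Then
\begin{equation}\label{uq}
\Div_Y(u_q)=qf^*(K_X+\Delta)+O(G).
\end{equation}
Moreover $\Div_X(u_q/b) \leq \lfloor (q-1)(K_X+\Delta) \rfloor \leq \Div_X(u_q)$. So Lemma \ref{order} (2), applied to $N=\lfloor (q-1)\Delta \rfloor$, gives
\begin{equation}\label{sandwich}
T^e(c\,u_q\,\fa^{\lceil tq \rceil}) \subseteq I_e(c) \subseteq T^e(b^{-1}c\,u_q\,\fa^{\lceil tq \rceil}).
\end{equation}

\begin{prop}\label{easy}
There is an integer $m \geq 1$ such that $I_e(b^m) \subseteq J$ for all $e$.
\end{prop}

\begin{proof}
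Let $w=b^{m-1}u_qa$ with $0 \neq a \in \fa^{\lceil tq \rceil}$. By \eqref{uq},
$$\Div_Y(w)+K_Y+\tD \geq q\Gamma+(m-1)G+O(G),$$
where the last term does not depend on $m$ or $a$. Choose $m$ so that the right-hand side is at least $q\lfloor \Gamma \rfloor$ for all $e$. Then $T^e(w) \in J$ by Lemma \ref{order} (1), and we conclude by \eqref{sandwich}.
\end{proof}

For $m \geq 1$, put $L_m=-G-\lfloor m\Theta \rfloor$.

\begin{prop}\label{hard}
Assume that $p>n$, that $(Y,E)$ lifts to $W_2(\kappa)$, and that
\begin{equation}\label{vanishing}
H^j(Y,\Omega^{n-j}_Y(\log E)(L_q))=0 \quad \text{for } 1 \leq j \leq n \text{ and all } q=p^e \geq p.
\end{equation}
Then for every $c \in R^{\circ,\Delta}$, one has $J \subseteq I_e(c)$ for all large $e$.
\end{prop}

\begin{proof}
Put $J_m=H^0(Y,\sO_Y(K_Y+\tD-\lfloor m\Theta \rfloor))$. Then $J_1=J$ and
$$J_m\theta=H^0(Y,\Omega^n_Y(\log E)(L_m)).$$
Since $\lfloor ps \rfloor+1 \leq p(\lfloor s \rfloor+1)$ for every real $s$, we have $pL_m \leq L_{pm}$. Proposition \ref{lift} therefore gives $J_q \subseteq T(J_{pq})$ for $q=1,p,p^2,\dots$, and so
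\begin{equation}\label{iterate}
J \subseteq T^e(J_q) \quad \text{for all } e.
\end{equation}

We now make two choices that do not depend on $e$. First, Lemma \ref{smooth} applied to $U$ gives $q_0=p^{e_0}$ and $y \in R_b$ with $T^{e_0}(cy)=1$. On $Y$, the function $y$ has poles only along $G$. Second, there is an integer $l \geq 0$ such that
\begin{equation}\label{rees}
H^0(Y,\sO_Y(-(m+l)Z)) \subseteq \fa^m \quad \text{for all } m \geq 0.
\end{equation}
Indeed, since $f$ is proper, $\bigoplus_m H^0(Y,\fa^m\sO_Y)$ is a finite module over $\bigoplus_m \fa^m$ \cite[\S 3.3]{EGA}. Its graded pieces lie in $H^0(Y,\sO_Y)=R$, so any bound $l$ for the degrees of its generators will do.

Let $e \geq e_0$ and $0 \neq h \in J$. By \eqref{iterate}, $h=T^{e-e_0}(w)$ for some $w \in J_{q/q_0}$. Put $a=yw^{q_0}/u_q$. Then
$$T^e(c\,u_q\,a)=T^{e-e_0}\bigl(w\,T^{e_0}(cy)\bigr)=h.$$
By \eqref{uq} and (iii),
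\begin{align*}
\Div_Y(a) &\geq \Div_Y(y)+q_0\bigl(\lfloor (q/q_0)\Theta \rfloor-K_Y-\tD\bigr)-\Div_Y(u_q)\\
&\geq q\Theta-qf^*(K_X+\Delta)+O(G)\\
&\geq tqZ+q\epsilon G+O(G),
\end{align*}
where the bounded terms do not depend on $h$. As $Z$ is supported on $G$, the last line is at least $(\lceil tq \rceil+l)Z$ for all large $e$. For such $e$ we get $a \in \fa^{\lceil tq \rceil}$ by \eqref{rees}, and hence $h \in I_e(c)$ by \eqref{sandwich}.
\end{proof}

It remains to check that the assumptions of Proposition \ref{hard} hold in characteristic $p \gg 0$.

\begin{thm}\label{main}
Let $X$ be a normal variety over a field $k$ of characteristic zero and $\Delta$ a boundary on $X$ such that $K_X+\Delta$ is $\R$-Cartier. Let $\fa \subseteq \sO_X$ be a nonzero ideal whose zero locus contains no component of $\lfloor \Delta \rfloor$, and let $t>0$ be a real number. Then for reductions to characteristic $p \gg 0$ and for every point $x \in X_\kappa$,
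$$\adj((X_\kappa,\Delta_\kappa);\fa_\kappa^t)_x=\tdiv((\sO_{X_\kappa,x},\Delta_\kappa);\fa_\kappa^t).$$
\end{thm}

\begin{proof}
Fix a model over $A$. Replacing $X$ by the generic fiber of the model, we may assume that $k$ is the fraction field of $A$. Passing to the members of a finite affine open cover, we may assume that Lemma \ref{data} applies. After inverting an element of $A$, the data (i)--(iii) are defined over $A$ and induce such data on every connected component of every reduction. We may also assume that $A$ is smooth over $\Z$, that $Y_A$ is smooth over $A$ and projective over the affine scheme $X_A$, that $E_A$ has simple normal crossings relative to $A$, and that $-\Theta_A$ is ample over $X_A$.

Since $A$ is smooth over $\Z$, every homomorphism $A \to \kappa$ lifts to $W_2(\kappa)$. Base change along this lift shows that $(Y_\kappa,E_\kappa)$ lifts to $W_2(\kappa)$.

Choose $r \geq 1$ such that $r\Theta$ is integral, so that $L_{m+r}=L_m-r\Theta$. Serre's vanishing theorem, applied to finitely many sheaves on $Y_A$, gives an $m_0$ such that
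$$H^j(Y_A,\Omega^i_{Y_A/A}(\log E_A)(L_m))=0 \quad \text{for all } i,\ \text{all } j \geq 1 \text{ and all } m \geq m_0.$$
The \v{C}ech complex of each of these sheaves is a bounded complex of flat $A$-modules that is exact in positive degrees. It therefore remains exact in positive degrees after any base change $A \to \kappa$. Now invert in $A$ all primes up to $\max\{n,m_0\}$. Then every reduction satisfies $p>n$ and \eqref{vanishing}.

Let $x \in X_\kappa$ and $R=\sO_{X_\kappa,x}$. We apply Lemma \ref{criterion} to the stalk of the adjoint ideal. Condition (a) follows from Proposition \ref{easy} by localization. For (b), let $c \in R^{\circ,\Delta}$. Shrink $X_\kappa$ to a connected affine neighborhood of $x$ on which $c$ is regular and every component of $D_\kappa$ passes through $x$. This preserves the data (i)--(iii) and the lifting. It also preserves \eqref{vanishing}, since cohomology commutes with flat base change. Proposition \ref{hard} now gives (b).
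\end{proof}

Following \cite[Definition 2.1]{HW}, a pair $(R,\Delta)$ is called \textit{divisorially F-regular} if every $c \in R^{\circ,\Delta}$ is sent to $1$ by some $R$-linear map $F^e_*R((q-1)\Delta) \to R$.

\begin{cor}[\textup{\cite[Corollary 5.4]{Ta2}}]\label{plt}
Let $(X,\Delta)$ be as in Theorem \ref{main}. Then $(X,\Delta)$ is plt if and only if its reductions to characteristic $p \gg 0$ are divisorially F-regular at every point.
\end{cor}

\begin{proof}
Take $\fa=\sO_X$ and $R=\sO_{X_\kappa,x}$. Divisorial F-regularity says that for every $c \in R^{\circ,\Delta}$ there is an $e$ with $I_e(c)=R$. By conditions (a) and (b), which we have just verified, this holds exactly when the adjoint ideal is trivial at $x$. Finally, an ideal sheaf on $X$ is trivial if and only if its reductions to characteristic $p \gg 0$ are.
\end{proof}

\end{document}
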